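# Folding transformations for quantum $q$-Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bershtein and Shchechkin classified the 33 folding subgroups of the $q$-difference Painlevé equations. We extend their theorem to the quantum equations, whose coordinates satisfy $FG=pGF$. The same groups occur, and each of them maps a quantum equation to a quantum equation. The parameters of the image differ from the classical ones, and we compute them exactly. The parameter $p$ is replaced by a power $p'=p^c$, and each curve resolving a point of type $A_{n-1}$ has root variable $p'^{1/n}$ instead of $1$. Every abelian folding can moreover be reversed, using symmetries that disappear at $p=1$. The method is the quantization of Sakai's surfaces and of their quotients.

## 1. Introduction

This paper carries the classification of foldings obtained in [BS] over to noncommuting variables. We begin with the definitions and with an example where the new effect can be seen by hand.

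**Quantum $q$-Painlevé equations.** Put $R=\mathbb C[[\hbar]]$ and $p=e^\hbar$. The quantum torus has a basis $Z^m$, $m\in\mathbb Z^2$, with
$$Z^mZ^{m'}=p^{(m\wedge m')/2}Z^{m+m'}.$$
The generators $F=Z^{(1,0)}$ and $G=Z^{(0,1)}$ satisfy $FG=pGF$. Let $K_p$ be its skew field of fractions over $\mathbb C((\hbar))$.

A *seed* is a list of monomials $y_j=x_jZ^{m_j}$, with $m_j$ primitive and $x_j\in R^\times$. The mutation at $k$ [FG] replaces $y_k$ by $y_k^{-1}$. For $j\neq k$ and $\varepsilon=m_j\wedge m_k$ it replaces $y_j$ by
$$\tilde y_j=y_j\prod_{l=1}^{-\varepsilon}(1+p^{l-\frac12}y_k)\quad(\varepsilon\le0),\qquad \tilde y_j=y_j\prod_{l=1}^{\varepsilon}(1+p^{l-\frac12}y_k^{-1})^{-1}\quad(\varepsilon\ge0).\tag{1.1}$$
These are monomials in a new pair of $p$-commuting generators. Their exponents are $m_j+\varepsilon_+m_k$ and their coefficients are $x_jx_k^{\varepsilon_+}$, where $\varepsilon_+=\max(\varepsilon,0)$. A *cluster transformation* is a composition of mutations, permutations of the list, changes of basis from $SL_2(\mathbb Z)$, and rescalings of $F,G$.

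Each $q$-Painlevé type in Sakai's classification [Sa] has a standard list of vectors $m_j$ with the following properties [BGM, Mi].

- The relations $\sum n_jm_j=0$ form the symmetry root lattice.
- The root variables are $a(n)=\prod x_j^{n_j}$, and $q=a(\delta)$ for the imaginary root $\delta$.
- At $p=1$ the extended affine Weyl group $W^{ae}$ acts by cluster transformations.

The same cluster transformations with $p\ne1$ are the *quantum Bäcklund transformations*. Translations give the *quantum $q$-Painlevé equations* [Ha, BGM]. We include in $W^{ae}$ the finitely many rescalings that fix all $y_j$.

**Example 1.1.** The seed of type $D_5^{(1)}$ is
$$b_1F,\ b_2F,\ b_3F^{-1},\ b_4F^{-1},\qquad b_5G,\ b_6G,\ b_7G^{-1},\ b_8G^{-1}.$$
The quantum $q$-Painlevé VI equation alternates the mutations at the first four entries and at the last four. These half-steps are
$$\overline G=G\,A(p^{1/2}F),\qquad \overline F^{\,-1}=F^{-1}B(p^{1/2}G),$$
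$$A(z)=\frac{(1+b_1z)(1+b_2z)}{(1+z/b_3)(1+z/b_4)},\qquad B(z)=\frac{(1+b_5z)(1+b_6z)}{(1+z/b_7)(1+z/b_8)}.$$

**Foldings of quantum equations.** Foldings of the differential equations were classified in [TOS]. In the $q$-difference case, a folding subgroup is a subgroup $H\subset W^{ae}$ that fixes the root variables $a$, acts faithfully on Sakai's surface $X_a$, and is normalized by a nonzero translation. By [BS, Theorem 1] there are 24 cyclic and 9 non-cyclic ones up to equivalence. In each case $X_a/H$ is birational to another Sakai surface, which we call the *target*.

We define a *quantum folding subgroup* in the same way, but require a faithful action on $K_p$. The problem is to identify the dynamics on the skew field of invariants $K_p^H$.

**Example 1.2** (continuation of Example 1.1). Let $b_6=-b_5$ and $b_8=-b_7$, and let $H$ be generated by $G\mapsto-G$. This is the folding $2A_1\colon D_5^{(1)}\to E_7^{(1)}$ of [BS]. The invariants $F'=F$ and $G'=G^2$ satisfy $F'G'=p'G'F'$ with $p'=p^2$. The half-steps become
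$$\overline{G'}=G'A(p^{3/2}F')A(p^{1/2}F'),\qquad \overline{F'}^{\,-1}=F'^{-1}\,\frac{1-pb_5^2G'}{1-pG'/b_7^2}.$$
These are mutations, with parameter $p'$, of the seed with ten entries
$$p^{\pm\frac12}b_1F',\quad p^{\pm\frac12}b_2F',\quad p^{\pm\frac12}b_3F'^{-1},\quad p^{\pm\frac12}b_4F'^{-1},\quad -b_5^2G',\quad -b_7^2G'^{-1}.$$
Classically, four pairs of entries coincide, so four root variables of the target equal $1$. In the quantum case they equal $p'^{1/2}$.

**Motivation.** Foldings were studied in [BS] as a source of relations between Nekrasov partition functions. The classical equations correspond to the background $q_1q_2=1$. A general background is expected to correspond to the quantum equations with $p=q_1q_2$ [BGM], so refined relations call for quantum foldings.

The invariants of $K_p$ are known to form a skew field of the same kind for diagonal groups [AD], for the inversion of both variables [SV, §13.6], and for finite subgroups of $SL_2(\mathbb Z)$ and one further involution [Fr]. These results concern the skew field alone. A folding must also carry the seed and its dynamics, and this is what we establish. In most cases there is no substitution as simple as the one in Example 1.2.

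**Main result.** Let $D$ be the anticanonical cycle of $X_a$. Denote by $c$ the order of the subgroup of $H$ that preserves each component of $D$. The singular points of $(X_a\setminus D)/H$ have types $A_{n-1}$, and each is resolved by a *chain* of $n-1$ curves. Define a linear function $\lambda$ on the root lattice of the target by
$$\lambda(\alpha)=\frac1n\ \text{ for each curve $\alpha$ of a chain } A_{n-1},\qquad \lambda(\beta)=0\ \text{ for $\beta$ orthogonal to all chains}.$$

**Theorem 1.** *Let the root variables $a$ be complex numbers, with $q$ not a root of unity.*

*a) A cluster transformation preserving the seed is the identity on $K_p$ if and only if it is the identity on $X_a$. Hence there are exactly 24 cyclic and 9 non-cyclic quantum folding subgroups.*

*b) For each of them, $K_p^H$ is generated by two elements with $F'G'=p'G'F'$, where $p'=p^c$, and it carries a seed of the target type. Every element of the normalizer of $H$, in particular the Painlevé dynamics, restricts to a quantum Bäcklund transformation of the target. Its classical limit is the map induced on the quotient surfaces.*

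*c) If $a'_{\rm cl}$ denotes the classical root variables of the target, the root variables of this seed are*
$$a'(\beta)=a'_{\rm cl}(\beta)\,p'^{\,\lambda(\beta)}.\tag{1.2}$$

*d) Let $H$ be abelian. Each character $\chi$ of $H$ determines an element $w_\chi$ of the target Weyl group which changes $a'$ only by integer powers of $p'$. Compensating this change gives an automorphism of $K_p^H$. It is trivial in the classical limit, and it is not inner for $\chi\ne1$. The skew field $K_p$ is a crossed product of $K_p^H$ by these automorphisms.*

The precise form of (d) is Proposition 5.1. Tables 1 and 2 give the data entering (b) and (c). Foldings are named as in [BS], and the number in brackets is $c$. We take the classical list and the target types from [BS]. The quantum statements are proved uniformly, with no case analysis.

**Table 1. Cyclic folding subgroups.**

| Source | Folding [$c$] | Target | Chains |
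|---|---|---|---|
| $E_8^{(1)}$ | $3A_2$ [3] | $E_6^{(1)}$ | $2A_2$ |
| $E_8^{(1)}$ | $4A_1$ [2] | $E_7^{(1)}$ | $3A_1$ |
| $E_8^{(1)}$ | $A_1+2A_3$ [4] | $D_5^{(1)}$ | $A_1+A_3$ |
| $E_7^{(1)}$ | $\pi$ [1], $3A_1$ [2] | $E_8^{(1)}$ | $4A_1$ |
| $E_7^{(1)}$ | $4A_1$ [2] | $D_5^{(1)}$ | $2A_1$ |
| $E_7^{(1)}$ | $3A_2$ [3] | $E_3^{(1)}$ | $A_2$ |
| $E_7^{(1)}$ | $\pi\ltimes5A_1$ [2], $2A_3$ [4] | $E_7^{(1)}$ | $2A_3$ |
| $E_6^{(1)}$ | $\pi$ [1], $2A_2$ [3] | $E_8^{(1)}$ | $3A_2$ |
| $E_6^{(1)}$ | $4A_1$ [2] | $E_3^{(1)}$ | $A_1$ |
| $D_5^{(1)}$ | $\pi^2$ [1], $2A_1$ [2] | $E_7^{(1)}$ | $4A_1$ |
| $D_5^{(1)}$ | $\pi$ [1], $\pi^2\ltimes3A_1$ [2], $A_1+A_3$ [4] | $E_8^{(1)}$ | $A_1+2A_3$ |
| $D_5^{(1)}$ | $4A_1$ [2] | $A_1^{(1)}$ | none |
| $E_3^{(1)}$ | $\pi^3$ [1], $A_1$ [2] | $E_6^{(1)}$ | $4A_1$ |
| $E_3^{(1)}$ | $\pi^2$ [1], $A_2$ [3] | $E_7^{(1)}$ | $3A_2$ |
| $A_1^{(1)}$ | $\pi^2$ [1], $\sigma$ [2] | $D_5^{(1)}$ | $4A_1$ |

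**Table 2. Non-cyclic folding subgroups.**

| Source | Group | Folding [$c$] | Target | Chains |
|---|---|---|---|---|
| $E_7^{(1)}$ | $C_2\ltimes C_4$ | $\pi\ltimes5A_1$ [4], $\pi\ltimes2A_3$ [4] | $E_8^{(1)}$ | $4A_1+A_3$ |
| $E_7^{(1)}$ | $C_2^2$ | $\pi\ltimes4A_1$ [2], $5A_1$ [4] | $E_7^{(1)}$ | $5A_1$ |
| $D_5^{(1)}$ | $C_2^3$ | $\pi^2\ltimes4A_1$ [4] | $E_7^{(1)}$ | $6A_1$ |
| $D_5^{(1)}$ | $C_2^2$ | $\pi^2\ltimes4A_1$ [2], $4A_1$ [4] | $D_5^{(1)}$ | $4A_1$ |
| $D_5^{(1)}$ | $C_2^2$ | $\pi^2\ltimes2A_1$ [2] | $E_8^{(1)}$ | $6A_1$ |
| $A_1^{(1)}$ | $C_2^2$ | $\pi^2\times\sigma$ [2] | $E_7^{(1)}$ | $6A_1$ |

**Remark 1.1.** The elements $F',G'$ are finite rational expressions in $F,G$. Consequently, (a)–(c) also hold over $\mathbb C$ for every complex $p$ transcendental over $\mathbb Q(a)$. To see this, extend scalars to an algebraic closure of $\mathbb C((\hbar))$. Then identify that field with $\mathbb C$ by an isomorphism fixing $\overline{\mathbb Q(a)}$ and sending $e^\hbar$ to $p$.

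**Content of the paper.** Section 2 interprets seeds as quantizations of rational surfaces and gives an intrinsic definition of the root variables. Section 3 treats Bäcklund transformations and proves (a). Section 4 constructs the quantum quotient and proves (b) and (c). Section 5 proves (d), and Section 6 discusses earlier results and open questions.

**Notation.** All algebras and modules over $R$ are flat and $\hbar$-adically complete, and we do not indicate completions. *Reduction* means reduction modulo $\hbar$. Modules are right modules. Primes refer to the target.

## 2. Quantum surfaces

The blowups used below are explicit cases of Van den Bergh's construction [VdB]. The idea of reading off the parameters of a noncommutative surface by restriction to its anticanonical curve is taken from Rains [Ra]. We prove what we need directly.

### 2.1. Quantizations

A *pair* $(X,D)$ is a smooth projective rational surface with an anticanonical cycle $D=\sum D_i$ of at least three smooth rational curves. It comes with a 2-form $\omega$ that has poles on $D$ and residues $\pm1$ at the nodes. Isomorphisms of pairs preserve $\omega$.

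Blowing up a node changes neither $X\setminus D$ nor the lattice $D^\perp$ of classes orthogonal to all $D_i$. We make such *corner blowups* freely. After enough of them, every pair has a *toric model* [GHK]: it is obtained from a toric surface with $\omega=d\log F\wedge d\log G$ by successively blowing up smooth points of the boundary. We write $E_j$ for the exceptional classes. Sakai's surfaces are pairs up to corner blowups, and $D^\perp$ is their symmetry root lattice.

A *deformation* of a variety $V$ is a Zariski sheaf of $R$-algebras $\mathcal A$ with reduction $\mathcal O_V$. Its completed generic stalk $\mathcal K$ is a local ring with maximal ideal $\hbar\mathcal K$ and residue field $\mathbb C(V)$. The following standard facts are proved by induction on the order in $\hbar$.

**(F1)** If $H^1$ or $R^1\rho_*$ vanishes on the reduction of a sheaf, then $H^0$ or $\rho_*$ respectively commutes with reduction.

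**(F2)** Two deformations of a normal surface inside the same $\mathcal K$ agree on an affine open set if they contain common lifts of generators of its coordinate ring. If they agree outside a finite set, they agree everywhere.

**(F3)** On a smooth projective rational surface, every line bundle $L$ deforms to a locally free module $\mathcal L$, unique up to isomorphism, because $H^1(\mathcal O)=H^2(\mathcal O)=0$. The rank of $\operatorname{Hom}(\mathcal L_1,\mathcal L_2)$ lies between $h^0-h^1$ and $h^0$ of $L_2-L_1$.

**Definition 2.1.** A *quantization* of a pair is a deformation $\mathcal A$ of $X$ together with two-sided ideals $I_i$ whose reductions are the ideals $\mathcal O(-D_i)$.

By Nakayama's lemma, locally $I_i=\xi\mathcal A=\mathcal A\xi$. If $\xi,\eta$ are such generators at a node, then both $\xi\eta$ and $\eta\xi$ generate the intersection of the two ideals. So they differ by a unit.

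**Lemma 2.1.** *Let a finite group $\Gamma$ act on a quantized pair, fixing a node and both its branches. Every smooth toric modification of $X/\Gamma$ at the image of the node has a canonical quantization inside $\mathcal K^\Gamma$. It equals $\mathcal A^\Gamma$ away from the exceptional curves. In particular, quantizations lift to corner blowups.*

*Proof.* Choose $\xi,\eta$ to be eigenvectors on an invariant affine neighbourhood $V$, on which they reduce to étale coordinates. A chart of the modification has coordinate ring $\mathcal O(V)^\Gamma[\Sigma]$, where $\Sigma$ is a monoid of invariant Laurent monomials. Put
$$C=\sum_{\xi^i\eta^j\in\Sigma}\xi^i\eta^j\mathcal A(V)\subset\mathcal K.$$
The monomials normalize $\mathcal A(V)$ and commute up to units, so $C$ is a ring.

Since $\mathcal O(V)$ is flat over the polynomial ring in the two coordinates, the relations among the monomials over $\mathcal O(V)$ are generated by binomial ones. These lift to $C$, with a unit inserted. Hence $C\cap\hbar\mathcal K=\hbar C$, and $C^\Gamma$ deforms the chart.

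The two basic monomials of $\Sigma$ are normal elements and generate the boundary ideals. The charts glue by (F2). Another choice multiplies $\xi,\eta$ by units and gives the same sheaf. ∎

### 2.2. Seeds

Quantum planes glue to a quantization of any smooth complete toric surface. For primitive $m$, let $D_m$ be the toric divisor on which $Z^{m'}$ has order $m'\wedge m$. Along $D_m$ we have the chart $R[z^{\pm1}]\langle v\rangle$, where $z=Z^m$ and $v$ is a monomial with $vz=pzv$.

Given an entry $y=xz$ of a seed, define $u$ by
$$vu=1+p^{1/2}y,\qquad uv=1+p^{-1/2}y.$$
The algebras
$$R[z^{\pm1}]\langle v,u\rangle,\qquad R[z^{\pm1}]\langle u^{-1}\rangle\tag{2.1}$$
are free over $R[z^{\pm1}]$ on the powers of the adjoined generators. They deform the two charts of the blowup of the point $y=-1$ of $D_m$. Away from the exceptional curve they agree with the old quantization.

We call the $R$-point $1+p^{1/2}y=0$ the *centre* of this blowup. The second chart in (2.1) has the same form as the original one, so the construction can be repeated. Thus every seed defines a quantized pair.

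**Proposition 2.2.** *Every quantization of a pair with a toric model comes from a seed, for some $p\in1+\hbar R$.*

*Proof.* Suppose first that $X$ is toric. For $m\in\mathbb Z^2$, the invertible bimodule $\prod I_i^{\operatorname{ord}_{D_i}(m)}$ deforms a trivial line bundle. By (F3) it has a generator lifting the classical monomial, unique up to a scalar. These bimodules commute, so the generators $F,G$ satisfy $FG=pGF$ with $p\in 1+\hbar R$. By (F2), $\mathcal A$ is the quantum toric surface.

In general, let $\rho\colon X\to X_1$ contract the last exceptional curve $E$, and let $D_i$ be the component meeting $E$. The functor $R^1\rho_*$ vanishes on $\mathcal O$, $\mathcal O(-D_i)$ and $\mathcal O(-E)$. By (F1), $\mathcal A_1=\rho_*\mathcal A$ is a quantization. By induction it comes from a seed.

Let $v$ generate $\rho_*I_i$ near $\rho(E)$. Define a right ideal $J\subset\mathcal A$ by $J=vI_i^{-1}$ near $E$ and $J=\mathcal A$ elsewhere. It deforms $\mathcal O(-E)$. By (F1), $\mathcal A_1/\rho_*J$ is free of rank one over $R$. Since $v\in J$, the ideal $\rho_*J$ defines an $R$-point $1+p^{1/2}y=0$ of the boundary.

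Then $u=v^{-1}(1+p^{1/2}y)$ lies in $I_i^{-1}$, so it is regular on $E\setminus D$. By (F2), $\mathcal A$ is given by (2.1). ∎

The parameter $p$ is intrinsic. Indeed, $\mathcal A/I_i$ is commutative, and conjugation by a generator of $I_i$ multiplies the coordinate $z$ by $p$. The choice between $z$ and $z^{-1}$ is fixed by $\operatorname{Res}_{D_i}\omega=d\log z$.

### 2.3. Root variables

The sheaf $\mathcal A/\bigcap I_i$ defines a cycle $D_R$ of projective lines over $R$. Its line bundles of multidegree zero form the group $R^\times$. We normalize this identification by $\mathcal O(P-Q)\mapsto z(P)/z(Q)$, for points $P,Q$ of one component. If the restriction of a module $\mathcal M$ to $D_R$ is such a line bundle, we denote its class by $\operatorname{hol}(\mathcal M)\in R^\times$.

For $L\in D^\perp$, the numbers $L\cdot E_j$ form a relation among the $m_j$. The corresponding root variable is $a(L)=\prod x_j^{L\cdot E_j}$.

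**Proposition 2.3.** *Suppose that the reduction $M$ of a module $\mathcal M$ is coherent of rank one and locally free near $D$, and that $c_1(M)\in D^\perp$. Then*
$$\operatorname{hol}(\mathcal M)=a(c_1M)\,p^{-\operatorname{ch}_2M}.\tag{2.2}$$

*Proof.* Let $o_i$ be the point $z=-1$ of $D_i$. We prove that every perfect complex $\mathcal M$ with reduction $M$ satisfies
$$\det(\mathcal M|_{D_R})=\mathcal O\Big(\sum_i(c_1M\cdot D_i)\,o_i\Big)\cdot\prod_jx_j^{c_1M\cdot E_j}\cdot p^{-\operatorname{ch}_2M}.\tag{2.3}$$
The module in the statement is perfect, since local free resolutions of $M$ lift.

First we show that the left side depends only on the class of $M$ in $K_0(X)$. The surface has a full exceptional collection of line bundles [HP]. Let $\mathcal L_k$ be their deformations. Going from the last to the first, replace $\mathcal M$ by the cone of
$$R\!\operatorname{Hom}(\mathcal L_k,\mathcal M)\otimes_R\mathcal L_k\to\mathcal M.$$
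The complexes $R\!\operatorname{Hom}$ are perfect over $R$, and this operation commutes with reduction. The final complex reduces to zero, so it vanishes by Nakayama's lemma. Hence $[\mathcal M]=\sum n_k[\mathcal L_k]$, with the same coefficients as for $M$.

Both sides of (2.3) are therefore homomorphisms on $K_0(X)$. This group is generated by the $\mathcal O(-E_j)$ and the pullbacks of ample toric line bundles, so we check these two cases.

The bundle $\mathcal O(-E_j)$ is deformed by the pullback of the ideal $J$ above. Its restriction is $\mathcal O(-P)$, where $P$ is the centre. This equals $\mathcal O(-o_i)\cdot x_jp^{1/2}$, as required.

An ample toric bundle $L$ is deformed by the fractional ideal generated by the $Z^\mu$, where $\mu$ runs over the vertices of its polygon. Consider the section $\sum Z^\mu$. If the edge belonging to $D_m$ runs from $\mu$ to $\mu+dm$, this section restricts to
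$$Z^\mu\big(1+p^{-d(\mu\wedge m)/2}z^d\big).$$
Its zeros $z_l$ satisfy $\prod(-z_l)=p^{d(\mu\wedge m)/2}$. With our conventions the edges run clockwise. So the exponents add up to minus the area of the polygon, which is $-L^2/2$. ∎

**Corollary 2.4.** *The homomorphism $a\colon D^\perp\to R^\times$ does not depend on the toric model. An isomorphism of pairs lifts to given quantizations if and only if they have the same $p$ and it matches their root variables.*

*Proof.* Independence and necessity follow from (2.2). For sufficiency, describe both quantizations in one toric model, with coefficients $x_j$ and $\hat x_j$. The ratios $\hat x_j/x_j\in1+\hbar R$ satisfy all relations among the $m_j$. Since $1+\hbar R$ is divisible, they come from a rescaling of $F,G$. ∎

## 3. Classification of quantum folding transformations

From now on the surfaces are Sakai's, and the reduction of $q$ is not a root of unity. A *nodal curve* is a $(-2)$-curve disjoint from $D$. The lattice $D^\perp$ is negative semidefinite with radical $\mathbb Z\delta$, and no positive multiple of $\delta$ is represented by a curve disjoint from $D$. So the nodal curves form a finite $ADE$ configuration, which we denote by $\Delta$.

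**Lemma 3.1.** *An automorphism of a quantization over $X\setminus\Delta$ that reduces to the identity is the identity.*

*Proof.* Otherwise its first nontrivial term in $\hbar$ is a nonzero vector field on $X\setminus\Delta$ tangent to $D$. Contraction with $\omega$ gives a 1-form with logarithmic poles on $D$. This form extends over $\Delta$, because forms on the smooth locus of a quotient singularity extend to its resolution [St]. But the classes of the $D_i$ are linearly independent, so the residue sequence gives $H^0(X,\Omega^1(\log D))=0$. ∎

**Lemma 3.2.** *The classical limit of a cluster transformation is an isomorphism of pairs, up to corner blowups. The transformation itself is an isomorphism of quantizations away from the nodal curves.*

*Proof.* This is clear for rescalings and changes of basis.

Consider the transposition of entries $j$ and $j+1$. If their centres are distinct modulo $\hbar$, nothing changes. Otherwise $E_j-E_{j+1}$ is a nodal curve. The rest of the exceptional locus lies in the chart generated by $z^{\pm1}$ and
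$$v(1+p^{-1/2}y_j)^{-1}(1+p^{-1/2}y_{j+1})^{-1},$$
which is symmetric in the two entries.

It remains to treat the mutation at the first entry $y_k$. Take a sufficiently fine fan in which both $D_{m_k}$ and $D_{-m_k}$ occur, and blow up only the first centre. The strict transform $\tilde E$ of the curve $y_k=-1$ is a $(-1)$-curve. Contracting it gives a second toric model, whose torus is the locus $u\ne0$ in the first chart of (2.1).

The elements $z$ and $u$ are invertible on this torus. At the generic point of each boundary component they are old monomials times units. Hence they generate the quantum monomials of the second model. The identity
$$u^{-1}(1+p^{1/2}y_k^{-1})=p^{1/2}v\,y_k^{-1}$$
shows that $\tilde E$ belongs to the entry $y_k^{-1}$.

Finally,
$$u^l=v^{-l}\prod_{i=1}^l(1+p^{i-\frac12}y_k),\qquad u^{-l}=v^{l}\prod_{i=1}^l(1+p^{\frac12-i}y_k)^{-1}.$$
So the elements $\tilde y_j$ of (1.1) are monomials in $z$ and $u$. Since $y_k$ has order $-\varepsilon$ on $D_{m_j}$, we have $\tilde y_j=y_j$ on that component. Thus the $\tilde y_j$ describe the remaining centres. ∎

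*Proof of Theorem 1(a).* A transformation that is the identity on $K_p$ has trivial classical limit. The converse follows from Lemmas 3.1 and 3.2. So the stabilizer of $a$ has the same kernel on $K_p$ as on $X_a$, and the classification of [BS] applies. ∎

**Proposition 3.3.** *Every isomorphism $\varphi$ between the quantizations of two standard seeds of the same type is a quantum Bäcklund transformation.*

*Proof.* The reduction $\varphi_0$ acts on the Picard lattice by an element $w\in W^{ae}$, by Sakai's description of Cremona isometries [Sa]. Let $\tau$ be the cluster transformation of $w$. The mutation rule for the coefficients does not involve $p$, so $\tau$ acts on the root variables by $w$. So does $\varphi$, by Corollary 2.4. After a rescaling, $\tau$ therefore takes the first seed to the second.

A transposition of coinciding centres acts on the surface as the identity, instead of the reflection in a nodal class. Hence $\varphi_0^{-1}\tau_0$ acts on the Picard lattice by an element of the Weyl group of $\Delta$. It also permutes the nodal curves, which are the simple roots of that group, so this element is trivial.

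Thus $\varphi_0^{-1}\tau_0$ descends to the toric model, where it is a rescaling fixing all $y_j$. Absorb this rescaling into $\tau$. Then $\tau_0=\varphi_0$, and $\tau=\varphi$ by Lemmas 3.1 and 3.2. ∎

## 4. Geometric realization

Let $H$ be a folding subgroup, and let $\mathcal A$ be the quantization of $X=X_a$. By Corollary 2.4 and Section 3, $H$ acts on $\mathcal A$, and this is its action by cluster transformations.

Blow up corners equivariantly until $H$ has at least three orbits of boundary components. Let $H_0$ be the subgroup preserving each component. It has order $c$, and $H/H_0$ rotates the cycle. Put $r=|H|/c$ and consider
$$X\xrightarrow{\ \psi\ }S=X/H\xleftarrow{\ \rho\ }Y,$$
where $\rho$ is the minimal resolution. Then $Y$ is a pair, with boundary $D'$ lying over $\psi(D)$ and with the form that pulls back to $c\,\omega$. Up to corner blowups it is the target surface of [BS].

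The stabilizer of a point of $X\setminus D$ embeds in $SL_2(\mathbb C)$, so it contains at most one involution. For the groups in Tables 1 and 2 this forces it to be cyclic.

Let $T=\rho^*\psi_*\mathcal O_X/\text{torsion}$. We use the following facts about this tautological bundle [AV, Es, IN].

- $T$ is locally free of rank $|H|$, with $\rho_*T=\psi_*\mathcal O_X$ and $R^1\rho_*T=0$.
- Over $S\setminus\psi(D)$ we also have $R^1\rho_*T^\vee=0$, and the trace form gives $\rho_*T^\vee=\psi_*\mathcal O_X$.
- Over the same set, $T$ embeds $Y$ in the Grassmannian of quotients of $\psi_*\mathcal O_X$.
- Formally near a chain $\alpha_1,\dots,\alpha_{n-1}$, the bundle $T$ is the sum of $|H|/n$ copies of $T_0\oplus\dots\oplus T_{n-1}$. Here $T_k$ is the line bundle generated by the functions of weight $k$, and $T_k\cdot\alpha_j=\delta_{jk}$.

### 4.1. Quotient

The sheaf $\mathcal B=(\psi_*\mathcal A)^H$ is a deformation of $S$.

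**Proposition 4.1.** *There is a canonical quantization $\mathcal A'\subset\mathcal K^H$ of $(Y,D')$ with $\rho_*\mathcal A'=\mathcal B$. Over $Y\setminus D'$, the module $\mathcal T=(\psi_*\mathcal A)\mathcal A'\subset\mathcal K$ is a locally free deformation of $T$. The parameter of $\mathcal A'$ is $p'=p^c$.*

*Proof.* On the smooth locus of $S$ take $\mathcal B$. Its boundary ideals are the invariants of the intersections of the $I_i$ over $H$-orbits. At the nodes, apply Lemma 2.1 to $H_0$ and take invariants of the free action of $H/H_0$. It remains to treat the chains.

*Local model* (compare [Mu]). Let $x\notin D$ have a stabilizer of order $n$. The completion of $\mathcal A$ at $x$ is a Weyl algebra with $[\xi,\eta]=\hbar$, where $\xi,\eta$ have weights $1,-1$. To see this, lift equivariant Darboux coordinates and remove the error terms one at a time by correcting $\eta$.

Put $t=\eta\xi$ and $u_j=\xi^{-j}\eta^{n-j}$ for $0\le j\le n$. From $t\xi=\xi(t-\hbar)$ and $t\eta=\eta(t+\hbar)$ we get
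$$u_iu_{i+1}^{-1}=t-i\hbar,\qquad u_{i+1}^{-1}u_i=t+(n-i)\hbar.$$
So $u_i$ and $u_{i+1}^{-1}$ generate a Weyl algebra $W_i$, which deforms the $i$-th chart of the resolution. It contains $t$, the $u_j$ with $j\le i$, and the $u_j^{-1}$ with $j>i$. In particular it contains the invariants $t,\xi^n,\eta^n$.

Over the invariants, the part of weight $j$ is generated by $\xi^j$ and $\eta^{n-j}=\xi^ju_j$. It therefore generates a free $W_i$-module. A basis is $\xi^j$ if $j\le i$, and $\eta^{n-j}$ otherwise.

*Passage to the Zariski topology.* For a closed point $P$ of a chain, let $W_P$ be the completion of the local model at $P$. The local ring of $\mathcal B$ maps to $W_P$, injectively modulo $\hbar$. So $\mathcal K^H$ embeds in the completed localization of $W_P$.

Let $\mathcal A'(V)$ consist of the elements of $\mathcal K^H$ that lie in $W_P$ at all points $P\in V$ of the chains, and in $\mathcal B$ on the rest of $V$. The reduction of this sheaf embeds in $\mathcal O_Y$. We must show that it is all of $\mathcal O_Y$.

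Choose $|H|$ local sections of $\psi_*\mathcal A$, and let $V$ be the open set where they reduce to a basis of $T$. By the local model and Nakayama's lemma, every section of $\psi_*\mathcal A$ has coordinates in $\mathcal A'(V)$ with respect to them. The reductions of these coordinates generate $\mathcal O_Y(V)$ over $\mathcal O_S$, by the embedding in the Grassmannian.

Hence $\mathcal A'$ is a deformation of $Y$ and $\mathcal T$ is locally free. By (F2), $\mathcal A'$ is determined by $\mathcal B$ and these coordinates, so it involves no choices. The equality $\rho_*\mathcal A'=\mathcal B$ follows from (F1).

*The parameter.* Suppose that the subgroup fixing $D_i$ pointwise has order $e$. Then $z^{c/e}$ is the coordinate on the image of $D_i$. This subgroup acts on $I_i^k/I_i^{k+1}$ by the $k$-th power of a faithful character. So a local generator of the boundary ideal of $\mathcal B$ generates $I_i^e$. Conjugation by it multiplies $z$ by $p^e$, and hence $z^{c/e}$ by $p^c$. ∎

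By Proposition 2.2, applied to a standard toric model of $Y$, the quantization $\mathcal A'$ comes from a seed of the target type. Let $F',G'$ be its generators and $a'$ its root variables.

### 4.2. Parameters

For a class $L$ on $Y$ we abbreviate $\psi^*\rho_*L$ to $\psi^*L$.

**Proposition 4.2.** *For every $L\in D'^\perp$,*
$$a'(L)^r=a(\psi^*L)\,p^{|H|\lambda(L)}.\tag{4.1}$$

*Proof.* Both sides are multiplicative in $L$. So we may assume that $L$ has nonnegative degree on all curves of the chains, since such classes generate $D'^\perp$. Let $\mathcal L$ be its deformation over $\mathcal A'$. We transport $\mathcal L$ to a module $\mathcal M$ on $X$ and compute $\operatorname{hol}(\mathcal M)$ in two ways.

Over a neighbourhood of a singular point of $\psi(D)$, the bundle $L$ is trivial and $R^1\rho_*\mathcal O=0$. So $\rho_*\mathcal L$ is locally free there. Define
$$\psi_*\mathcal M=\begin{cases}\rho_*\mathcal L\otimes_{\mathcal B}\psi_*\mathcal A&\text{away from the images of the chains},\\ \rho_*\mathcal Hom_{\mathcal A'}(\mathcal T,\mathcal L)&\text{away from }\psi(D).\end{cases}$$
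On the overlap $\psi$ is étale, and the trace form identifies the two modules.

In the same way, glue $T$ away from the chains and $T^\vee$ away from $D'$ into a vector bundle $T^\sharp$ on $Y$. Since $L$ is generated by its sections over $S$, we have $R^1\rho_*(T^\sharp\otimes L)=0$. By (F1), the reduction $M$ of $\mathcal M$ satisfies
$$\psi_*M=\rho_*(T^\sharp\otimes L).$$
It has rank one and is locally free near $D$, and $c_1(M)=\psi^*L$.

We have $\chi(T^\sharp)=\chi(\mathcal O_X)=1$, and both $L$ and $\psi^*L$ are orthogonal to the canonical classes. Riemann–Roch applied to $\chi(M)=\chi(T^\sharp\otimes L)$ gives
$$\operatorname{ch}_2M=\tfrac12|H|L^2+c_1(T^\sharp)\cdot L.$$

The discriminant trivializes $(\det T^\sharp)^{2}$ outside $D'$ and the chains. So $c_1(T^\sharp)$ pairs to zero with every class orthogonal to them. On a curve of a chain $A_{n-1}$ its degree is $-|H|/n$. Therefore $c_1(T^\sharp)\cdot L=-|H|\lambda(L)$, and Proposition 2.3 on $X$ gives
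$$\operatorname{hol}(\mathcal M)=a(\psi^*L)\,p^{-|H|L^2/2+|H|\lambda(L)}.$$

On the other hand, the restriction of $\mathcal M$ to the boundary is pulled back from $S$. Each boundary component of $S$ is covered by $r$ components of $D$, each through a power map of the coordinate. Pullback therefore raises the class of $\mathcal O(P-Q)$ to the $r$-th power. Proposition 2.3 on $Y$ gives
$$\operatorname{hol}(\mathcal M)=\operatorname{hol}(\mathcal L)^r=a'(L)^r\,p'^{-rL^2/2}.$$
Since $p'^r=p^{|H|}$, comparing the two expressions proves (4.1). ∎

*Proof of Theorem 1(c).* Reducing (4.1) gives $a'_{\rm cl}(L)^r=a(\psi^*L)$. So the ratio of the two sides of (1.2) lies in $1+\hbar R$, and its $r$-th power is $1$. Hence it equals $1$. ∎

The imaginary root $\delta'$ is orthogonal to the chains, and $\psi^*\delta'$ is a positive multiple of $\delta$. Thus $q'$ receives no correction and is not a root of unity. In particular, Section 3 applies to $Y$.

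**Example 4.1** (continuation of Example 1.2). Here $c=2$ and $r=1$. The involution has one isolated fixed point on the exceptional curve of each of the first four entries. Formula (1.2) gives four root variables $p'^{1/2}=p$, as we found directly.

### 4.3. Coordinates and dynamics

So far $F'$ and $G'$ are only known to lie in the completed ring $\mathcal K^H$. Let $K'$ be the skew field they generate over $\mathbb C((\hbar))$.

**Proposition 4.3.** $K'=K_p^H$.

*Proof.* Two sections $s\ne0$ and $s'$ of a deformed line bundle $\mathcal L$ have a ratio $s^{-1}s'\in\mathcal K[\hbar^{-1}]$, independent of the trivialization.

Let $N$ be a nef and big class, and let $\mathcal N_k$ deform $kN$. By (F3) and Riemann–Roch,
$$\operatorname{rank}\operatorname{Hom}(\mathcal L,\mathcal N_k)\ge\tfrac12k^2N^2-O(k).\tag{4.2}$$
A nonzero homomorphism preserves ratios. So every ratio of sections of any line bundle is a ratio of sections of $\mathcal N_k$ for large $k$.

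Take $N$ to be the pullback of an ample class on a toric model. By (F1), the sections of $\mathcal N_k$ are then spanned by the monomials in its polygon. Hence the set of all ratios is $K_p$ on $X$, and $K'$ on $Y$. This argument also shows that corner blowups do not change the set of ratios.

Now take an ample line bundle on $S$, with pullbacks $N$ to $X$ and $N'$ to $Y$. The module $\rho_*\mathcal N'_k$ is locally free. Its pullback to $X$ is an $H$-equivariant deformation $\mathcal N_k$ of $kN$, and
$$H^0(\mathcal N_k)^H=H^0(\mathcal N'_k).$$
This proves $K'\subset K_p^H$.

Conversely, let $f=s^{-1}s'\in K_p^H$, with $s,s'\in H^0(\mathcal L)$. By (F3) and (4.2), the submodule $\operatorname{Hom}(\mathcal L,\mathcal N_k)s$ has corank $O(k)$ in $H^0(\mathcal N_k)$. The rank of $H^0(\mathcal N_k)^H$ grows quadratically. So for large $k$ there is a homomorphism $\phi$ for which $\phi(s)$ is nonzero and invariant.

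Then $\phi(s')=\phi(s)f$ is invariant as well. Thus $f$ is a ratio of sections of $\mathcal N'_k$, and $f\in K'$. ∎

*Proof of Theorem 1(b).* Only the statement about dynamics remains. Let $w\in W^{ae}$ normalize $H$. By Corollary 2.4 and Lemmas 3.1 and 3.2, its quantum Bäcklund transformation is an isomorphism between the quantizations of $X_a$ and $X_{wa}$. By Lemma 3.1 it conjugates the action of $H$ on the first into the action of $H$ on the second.

The construction of Proposition 4.1 is canonical. So the restriction of $w$ to the invariants is an isomorphism between the two quantized target surfaces, and it lifts the classical induced map. By Proposition 3.3 it is a quantum Bäcklund transformation. ∎

### 4.4. Answers

Elements of the affine Weyl group, and the rescaling $\sigma$, preserve every boundary component. Nontrivial powers of $\pi$ rotate the cycle. Applied to the generators listed in [BS], this gives the values of $c$.

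To find the chains, let $g\in H$ be nontrivial, with finite part $\bar g$. Its Lefschetz numbers on $X$ and on $D$ are $2+\operatorname{tr}(g|\operatorname{Pic}X)$ and $\operatorname{tr}(g|\bigoplus\mathbb ZD_i)$. So the number of its fixed points in $X\setminus D$ is
$$2+\operatorname{tr}(g|D^\perp)=3+\operatorname{tr}\bar g.$$
Since stabilizers are cyclic, these numbers determine the chains. For cyclic groups the chains are the nodal root systems given in [BS].

For example, in both groups $C_2\ltimes C_4$ the nontrivial elements of $C_4$ fix the same two points. Each of the other four involutions fixes four points. This gives one orbit with stabilizer $C_4$ and four orbits with stabilizer $C_2$, that is, $4A_1+A_3$.

In the other rows of Table 2 all nontrivial stabilizers have order two. The total numbers of fixed points are $10,24,8,12,12$, and the orbits have sizes $2,4,2,2,2$.

## 5. Opposite foldings

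Quantum surfaces admit an operation with no classical counterpart. If $\mathcal L$ deforms a line bundle $L$ on $Y$, then $\mathcal End\,\mathcal L$ is another quantization of $Y$, Morita equivalent to $\mathcal A'$. It has the same $p'$ and the same boundary curve.

Tensoring with $\mathcal L$ takes a line bundle of class $\beta$ over $\mathcal End\,\mathcal L$ to one of class $\beta+L$ over $\mathcal A'$. By (2.3), the root variables of $\mathcal End\,\mathcal L$ are therefore
$$\beta\mapsto a'(\beta)\,p'^{-L\cdot\beta}.\tag{5.1}$$
We call this operation a *twist*.

Let $H$ be abelian, and let $K_\chi\subset K_p$ be the eigenspace of a character $\chi$. The characters with $K_\chi\ne0$ form a group, and the action is faithful, so all of them occur. Choose $s_\chi\in K_\chi$ with nonzero reduction.

**Proposition 5.1.** *For each $\chi$ there is an element $w_\chi$ of the target Weyl group, a product of cyclic permutations along the chains, with the following property. Conjugation by $s_\chi$ is an automorphism of $K'$ that takes a twist of $\mathcal A'$ to the Bäcklund transform of $\mathcal A'$ by $w_\chi$. This automorphism reduces to the identity, and it is not inner for $\chi\ne1$. Moreover, $K_p=\bigoplus_\chi s_\chi K'$.*

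*Proof.* Put $\mathcal T_\chi=(\psi_*\mathcal A)_\chi\mathcal A'$. This is a deformed line bundle. Away from $D'$ it is a summand of $\mathcal T$, and on the charts of Lemma 2.1 it is generated by a monomial.

Its endomorphisms act by left multiplication, so $\mathcal End\,\mathcal T_\chi\subset\mathcal K^H$. Away from the chains, $\mathcal T_\chi$ is also a left $\mathcal A'$-module, so $\mathcal End\,\mathcal T_\chi=\mathcal A'$ there.

A power of its reduction $T_\chi$ is trivial outside $D'$ and the chains. So by (5.1), this twist does not change the root variables of classes orthogonal to the chains. On a chain where $\chi$ has weight $k$, it gives
$$\alpha_j\mapsto p'^{\,1/n-\delta_{jk}}.$$

These exponents are the consecutive differences of a cyclically permuted arithmetic progression with step $1/n$. Let $w_\chi$ be the product of the corresponding cyclic permutations in the groups $W(A_{n-1})=S_n$. Reflections in nodal curves preserve $a'_{\rm cl}$, so $\mathcal End\,\mathcal T_\chi$ has root variables $w_\chi(a')$.

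Such reflections act trivially on the classical surface [BS, Lemma 2.1]. So the Bäcklund transform of $\mathcal A'$ by $w_\chi$ is also a quantization of $Y$ with root variables $w_\chi(a')$. By Lemma 3.2 it equals $\mathcal A'$ away from the nodal curves. By Corollary 2.4 and Lemma 3.1 it coincides with $\mathcal End\,\mathcal T_\chi$. The latter is the conjugate by $s_\chi$ of the twist $\mathcal End(s_\chi^{-1}\mathcal T_\chi)$.

Suppose that conjugation by $s_\chi$ agrees on $K'$ with conjugation by some $f\in K'$. Then $f^{-1}s_\chi$ commutes with $F'$ and $G'$. Its leading term in $\hbar$ Poisson-commutes with $\mathbb C(Y)$, so it is constant. Subtracting this constant and repeating, we find that $f^{-1}s_\chi$ is a scalar. Hence $\chi=1$.

The last statement is the decomposition of $K_p$ into eigenspaces. ∎

This completes the proof of Theorem 1.

## 6. Further questions

### 6.1. Roots of unity

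It was noticed in [BS] that many foldings come in pairs going in opposite directions. Formula (1.2) suggests a reason. Suppose that $c=|H|$, and formally let $p$ be a primitive $c$-th root of unity. Then $p'=1$, and the root variables $p^{c/n}$ on a chain $A_{n-1}$ become primitive $n$-th roots of unity. This is the shape of a classical folding locus on the target.

For instance, the folding $4A_1\colon E_8^{(1)}\to E_7^{(1)}$ has chains $3A_1$, and $3A_1$ is the folding $E_7^{(1)}\to E_8^{(1)}$. We have not proved that Theorem 1 specializes to roots of unity in general.

### 6.2. Relation to known results

The rule $p'=p^c$ agrees with the value $p^{|H|}$ for diagonal groups in [AD], and with the value $p$ for subgroups of $SL_2(\mathbb Z)$ in [SV, Fr]. The number $1/n$ in (1.2) matches the parameter of the invariants of the Weyl algebra among the deformations of a Kleinian singularity [CBH]. Proposition 4.2 identifies it with a global root variable. Diagonal foldings such as Example 1.2 are also close to the Galois covers of quivers studied in [CDZ].

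Fryer's formulas give an independent illustration of (1.2) in a non-diagonal case. For the monomial automorphism of order three, she expresses the basic invariant $\theta_1$ through $p$-commuting generators $f,g$ of the fixed skew field. The coefficient of $f^{-1}$ in her expression is proportional to $g^{-3}(g^3+p)(g^3+p^2)$. Its roots form three pairs with ratio $p^{1/3}$, as one expects for $c=1$ and chains $3A_2$.

Our construction does not give closed formulas for $F'$ and $G'$ in all 33 cases. It would be useful to find them and to lift them to tau functions. Any resulting identities between refined partition functions should involve the shifts (1.2).
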